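\documentclass{amsart}

\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{thm}[de]{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\real}[1]{|S^D(#1)|}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\area}{area}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{The smooth homotopy type of leaf spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The leaf space of a foliation is a diffeological space, and so it has smooth homotopy groups even when its topology is indiscrete.
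For irrational tori, these groups agree with those of the classifying space of the holonomy groupoid.
In this paper, we show that holonomy changes the picture completely.
We prove that if all leaves of a foliation are dense and one leaf has a linearly contracting holonomy map, then every smooth homotopy group of the leaf space vanishes.
This holds in every codimension.
As a consequence, we determine the smooth homotopy type of the leaf space of every minimal, transversely oriented, codimension one foliation of a closed manifold.
It is that of a torus if there is no holonomy and that of a point otherwise, and the leaf space is fibrant exactly in the first case.
The vanishing also holds for minimal conformal foliations of closed manifolds without invariant measure, for flag manifolds modulo lattices, and for spheres modulo non-elementary Kleinian groups.
Isometric holonomy has a very different effect.
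For a minimal, transversely oriented Riemannian foliation of codimension two on a closed manifold, any non-trivial holonomy makes the leaf space simply connected, and makes every real number the area of a smooth sphere in it.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many spaces of geometric interest are quotients about which topology has nothing to say.
If a foliation $\cF$ of a manifold $M$ is minimal, meaning that all of its leaves are dense, then the leaf space $M/\cF$ is indiscrete.
One response is to replace the quotient by a different object, such as Haefliger's classifying space of the holonomy groupoid~\cite{Ha}.
Another is to keep the set of leaves and to give it the quotient diffeology, in which a map to $M/\cF$ is smooth when it lifts locally to a smooth map to $M$.
One can then form the smooth homotopy groups $\pi_n^D(M/\cF)$, and ask what they are.

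This question goes back to the beginnings of diffeology.
Donato and Iglesias-Zemmour~\cite{DI} showed that the leaf space of a linear foliation of irrational slope on $T^2$, the irrational torus, has smooth fundamental group $\Z^2$.
Iglesias-Zemmour's theory of diffeological bundles~\cite{I1} extends this to other free actions.
Hector~\cite{He} introduced smooth singular complexes, and with Mac\'ias-Virg\'os and Sanmart\'in-Carb\'on~\cite{HMS} he identified the differential forms on a leaf space with the basic forms.
Christensen and Wu~\cite{CW} based a homotopy theory of diffeological spaces on the smooth singular simplicial set $S^D(X)$, with irrational tori as a motivating example.
They called $X$ fibrant when $S^D(X)$ is a Kan complex, and asked which spaces have this property.
Their conjecture that $S^D(X)$ always computes the groups $\pi_n^D(X)$ was proved in~\cite{BBP} and~\cite{Ki}, and Pavlov~\cite{Pa} showed that their conjectured model structure exists for sheaves but not for diffeological spaces.
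So the foundations are in place.
However, the computations for minimal foliations that we know of all come from diffeological bundles, and they do not apply when a leaf has holonomy.

We compute the smooth homotopy type for a large class of foliations with holonomy.
Our main result, Theorem~\ref{th:main}, says that \emph{if a minimal foliation has a holonomy map whose derivative at a fixed point has all eigenvalues of modulus less than one, then its leaf space is weakly contractible}.
There is no restriction on the codimension, and $M$ need not be compact.
It follows that the projection $M \to M/\cF$ is smoothly homotopic to a constant map, and that no non-zero characteristic class of positive degree is pulled back from the leaf space.

In codimension one this gives a complete answer for minimal, transversely oriented foliations of closed manifolds (Theorem~\ref{th:codim1}).
If there is no holonomy, then the leaf space is fibrant and has the homotopy type of a torus.
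If there is any holonomy at all, then the leaf space is weakly contractible and is not fibrant.
Thus, in this class, the close relatives of the irrational torus are the only leaf spaces that have any smooth homotopy.

One might guess that the diffeology simply forgets the isotropy groups, as the underlying space of an orbifold does.
This is not what happens.
For the weak stable foliation of the geodesic flow of a closed hyperbolic surface, the fundamental class of $M$ survives when the isotropy is forgotten, but it dies in the leaf space (Example~\ref{ex:anosov}).
The diffeology can also create homotopy.
For a minimal, transversely oriented Riemannian foliation of codimension two on a closed manifold, with non-trivial holonomy, we show that $\pi_1^D(M/\cF)$ is trivial while $\pi_2^D(M/\cF)$ and $\pi_3^D(M/\cF)$ surject onto $\R$ (Corollary~\ref{co:riem}).
The classifying space of the holonomy groupoid has countable homotopy groups.

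Both effects have the same cause.
Two smooth maps to a transversal can induce the same map to the leaf space although the holonomy map that relates them changes infinitely often near a point.
Karshon and Miyamoto~\cite{KM} used behaviour of this kind to build maps of orbit spaces that do not come from the groupoids.
We use it to run an Eilenberg swindle.
A loop in a transversal can be repeated infinitely often in finite time, provided that each repetition is moved by a high power of the contraction.
The result is smooth, and in the leaf space the contraction is invisible.
Infinite repetition by a compression is familiar from Mather's proof that the group of compactly supported homeomorphisms of $\R^n$ is acyclic~\cite{Ma}.
His construction conjugates by the compression, which destroys smoothness, whereas ours only composes with it.
It acts only on loops that lift to the transversal, so we must also show that these loops account for the whole loop space.
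That is where minimality is used.

\medskip

The paper is organized as follows.

In Section~\ref{se:background}, we collect the results that we need about smooth singular complexes and bisimplicial sets, and describe leaf spaces in terms of pseudogroups.

In Section~\ref{se:loops}, we show that $S^D$ takes the smooth path-loop sequence to a homotopy fiber sequence (Lemma~\ref{le:loops}).
We then construct the infinite repetition of a loop and obtain a general criterion for a quotient to be weakly contractible (Theorem~\ref{th:criterion}).

In Section~\ref{se:leaf}, we turn to leaf spaces.
Subsection~\ref{ss:contracting} proves the main theorem, and shows that a contraction obstructs fibrancy (Proposition~\ref{pr:nonfibrant}).
Subsection~\ref{ss:codim1} treats codimension one, including all finitely generated groups of orientation-preserving circle diffeomorphisms without a finite orbit (Theorem~\ref{th:circle}).
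Subsection~\ref{ss:examples} gives applications in higher codimension, and Subsection~\ref{ss:isometric} treats isometric holonomy.
We do not determine the full homotopy type in the isometric case; Remark~\ref{re:open} records what we expect.

\medskip

Manifolds are finite-dimensional, Hausdorff, second countable and without boundary.
Foliations and group actions are $C^\infty$, and foliations have positive codimension.

\section{Background on smooth singular complexes and leaf spaces}\label{se:background}

We follow the notation of~\cite{CW}, and refer to~\cite{I1} for the basics of diffeology.
Subsets, quotients and mapping spaces carry the sub-, quotient and functional diffeologies.
A \dfn{cut-off function} is a smooth map $\phi : \R \to [0,1]$ that is $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$.

Let $\A^n = \{x \in \R^{n+1} \mid \sum x_i = 1\}$.
The $n$-simplices of the \dfn{smooth singular simplicial set} $S^D(Y)$ of a diffeological space $Y$ are the smooth maps $\A^n \to Y$.
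Evaluation on the spaces $\A^n$ also defines $S^D(F)$ for any presheaf of sets $F$ on the category of cartesian spaces and smooth maps.
We say that $Y$ is \dfn{fibrant} if $S^D(Y)$ is a Kan complex, and \dfn{weakly contractible} if $\real{Y}$ is contractible.
Write $D(Y)$ for $Y$ with the final topology for its plots.
There are natural maps $\eps : \real{Y} \to D(Y)$ and $j : \pi_n^D(Y,y) \to \pi_n(D(Y),y)$.

\begin{thm}\label{th:known}\
\begin{enumerate}
\item\label{it:theta} \textup{(\cite[Corollary~1.2]{Ki}; see also~\cite{BBP}.)}
For every pointed diffeological space there is a natural bijection $\theta : \pi_n^D(Y,y) \to \pi_n(\real{Y},y)$, which is a group isomorphism for $n \geq 1$.
\item\label{it:mfd} \textup{(Smooth approximation; see~\cite[Proposition~3.10]{CW} and~\cite[Theorem~1.1 and Section~2.3]{Ki}.)}
If $Y$ is a manifold, then $j$ is an isomorphism and $\eps$ is a weak equivalence.
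\item\label{it:sheaf} \textup{(\cite[Proposition~4.1]{Pa}.)}
The map from a presheaf to its associated sheaf induces a weak equivalence on $S^D$.
\item\label{it:maps} \textup{(\cite[Appendix~A]{MW}; see also~\cite{BBP}.)}
If $N$ is a manifold, then smooth homotopy classes of smooth maps $N \to Y$ are in bijection with homotopy classes of continuous maps $N \to \real{Y}$.
\end{enumerate}
\end{thm}

We view a bisimplicial set as a simplicial object $K_\bullet$ in simplicial sets.
A map that is a weak equivalence in each degree, in either of the two directions, induces a weak equivalence of diagonals.
In particular, let $K \to L$ be a surjection of simplicial sets.
Its \dfn{\v{C}ech nerve} is given in degree $p$ by $K \times_L \cdots \times_L K$, with $p+1$ factors.
The diagonal of the \v{C}ech nerve is weakly equivalent to $L$, because the nerve of an equivalence relation on a set is weakly equivalent to the quotient set.
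We also need the following special case of~\cite[Theorem~B.4]{BF}.

\begin{thm}\label{th:BF}
Let $F_\bullet \to E_\bullet \to K_\bullet$ be maps of pointed bisimplicial sets with constant composite.
Suppose that, for each $p$, the simplicial sets $E_p$ and $K_p$ are connected and $F_p \to E_p \to K_p$ is a homotopy fiber sequence.
Then $\diag F_\bullet \to \diag E_\bullet \to \diag K_\bullet$ is a homotopy fiber sequence.
\end{thm}

A \dfn{pseudogroup} $\cH$ on a manifold $T$ is a set of diffeomorphisms between open subsets of $T$ that contains the identity and is closed under composition, inversion and restriction.
We write $x \sim y$ when $x$ and $y$ are in the same orbit, and $T/\cH$ for the quotient diffeological space.
If an open set $B \subseteq T$ meets every orbit, then $B/{\sim} \to T/\cH$ is a diffeomorphism, since every plot of $T$ can be moved locally into $B$ by an element of $\cH$.

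\begin{de}
A pseudogroup $\cH$ is \dfn{minimal} if every orbit is dense.
A \dfn{contraction} in $\cH$ is an element $g$ with a fixed point $a$ such that every eigenvalue of $Dg(a)$ has modulus less than one.
\end{de}

A group acting on $T$ generates a pseudogroup with the same orbits.
A foliation $\cF$ of $M$ has a holonomy pseudogroup $\cH$, acting on the disjoint union $T$ of the local transversals of a countable foliated atlas.
Its orbits are countable, and it is minimal exactly when $\cF$ is.
The natural bijection $T/\cH \to M/\cF$ is a diffeomorphism, since a plot of $M$ can be projected locally to $T$ along the plaques.
We say that $\cF$ \dfn{has a contraction} if $\cH$ contains one.

\section{Loop spaces and infinite repetition}\label{se:loops}

In this section, we prove a criterion for a quotient of a convex open set to be weakly contractible.
It makes no reference to pseudogroups.

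\subsection{The path-loop sequence}

For a pointed diffeological space $(Y,y)$, let $PY$ be the space of smooth maps $\gamma : \R \to Y$ with $\gamma(t) = y$ for $t \leq 0$.
Let $\Omega Y \subseteq PY$ consist of those maps that also have $\gamma(t) = y$ for $t \geq 1$.
The homotopy $\gamma(\phi(s)t)$, with $\phi$ a cut-off function, contracts $PY$ smoothly.
By cartesian closedness and~\cite[Theorem~3.2 and Remark~3.3]{CW}, we have $\pi_n^D(\Omega Y) = \pi_{n+1}^D(Y)$.

Endpoint evaluation on a smooth path space need not induce a Kan fibration~\cite[Section~4.3]{CW}, so the next statement needs an argument.

\begin{lem}\label{le:loops}
For every pointed diffeological space $Y$, the inclusion and the map $\ev_1 : PY \to Y$ give a homotopy fiber sequence $S^D(\Omega Y) \to S^D(PY) \to S^D(Y)$.
\end{lem}

\begin{proof}
Let $F$ be the homotopy fiber of $\real{PY} \to \real{Y}$ over $y$, and let $e : \real{\Omega Y} \to F$ be the canonical map.
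We first show that $e$ induces bijections on $\pi_n$, for $n \geq 0$, at the constant loop.
Since $\real{PY}$ is contractible, $\pi_n(F) \cong \pi_{n+1}\real{Y}$.
So we must show that the natural map
\[
\nu : \pi_{n+1}^D(Y) = \pi_n^D(\Omega Y) \xrightarrow{\ \theta\ } \pi_n \real{\Omega Y} \xrightarrow{\ e_*\ } \pi_n(F) \cong \pi_{n+1}\real{Y}
\]
is bijective.

Let $m \geq 1$, and let $\iota \in \pi_m^D(S^m)$ be the class of the identity.
By~\cite[Theorem~3.2]{CW}, each element of $\pi_m^D(Y)$ is $f_*\iota$ for a pointed smooth map $f : S^m \to Y$.
Hence a natural transformation out of $\pi_m^D$ is determined by its value on $\iota$.
By Theorem~\ref{th:known}(\ref{it:theta}) and~(\ref{it:mfd}), both $\eps_*\theta(\iota)$ and $j(\iota)$ generate $\pi_m(S^m)$.
So $\eps_*\theta = \pm j$ for all spaces, where the minus sign denotes inversion.
On $\pi_0$ we have $\eps_*\theta = j$ by naturality.

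A plot $U \to PY$ gives a continuous map $U \times [0,1] \to D(Y)$.
Therefore $\eps$, followed by restriction of paths to $[0,1]$, maps the sequence $\real{\Omega Y} \to \real{PY} \to \real{Y}$ to the topological path fibration of $D(Y)$.
Applying $\eps_*\theta = \pm j$ to $\Omega Y$, we get $\eps_*\nu = \pm j$.
Taking $Y = S^{n+1}$ shows that $\nu(\iota) = \pm\theta(\iota)$.
Hence $\nu = \pm\theta$ for every $Y$, and $\nu$ is bijective.

It remains to treat the other basepoints.
Each component of $\Omega Y$ contains a loop $\ell$ that is constant near $0$ and near $1$.
Define $c_\ell : PY \to PY$ by letting $c_\ell(\gamma)(t)$ be $\ell(2t)$ for $t \leq 1/2$ and $\gamma(2t-1)$ for $t \geq 1/2$.
This map is smooth, commutes with $\ev_1$ and preserves $\Omega Y$.
On $\Omega Y$ it is a smooth homotopy equivalence, with homotopy inverse given by the reverse of $\ell$, and it sends the constant loop into the component of $\ell$.
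So it induces weak self-equivalences of $\real{\Omega Y}$ and of $F$ that commute with $e$, and these reduce the basepoint $\ell$ to the case already treated.
\end{proof}

\subsection{Repeating a loop infinitely often}

In this subsection we construct the swindle, in the following setting.

\begin{de}\label{de:chart}
A \dfn{contracted chart} consists of a convex open set $B \subseteq \R^q$ containing $0$, an equivalence relation $\sim$ on $B$, and a smooth map $g : B \to B$ with $g(0) = 0$, such that for some $0 < \lambda < 1$ we have
\[
\|Dg(x)\| \leq \lambda \quad\text{and}\quad g(x) \sim x \qquad \text{for all } x \in B.
\]
For $p \geq 0$ we write
\[
N_p = \{(x_0,\ldots,x_p) \in B^{p+1} \mid x_0 \sim x_1 \sim \cdots \sim x_p\},
\]
with the sub-diffeology from $B^{p+1}$ and with basepoint $(0,\ldots,0)$.
\end{de}

Deleting and repeating coordinates makes $N_\bullet$ a simplicial object in pointed diffeological spaces.
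We fix a contracted chart for the rest of the section.

\begin{lem}\label{le:estimate}
For each compact $K \subseteq B$ and each $r \geq 0$, there is a constant $C$ such that $\|D^r g^m(x)\| \leq C\lambda^m$ for all $x \in K$ and all $m \geq 0$.
\end{lem}

\begin{proof}
The case $r = 1$ is the chain rule, and the case $r = 0$ follows because $B$ is convex and $g(0) = 0$.
In particular, $K' = \{0\} \cup \bigcup_m g^m(K)$ is a compact subset of $B$.

Let $r \geq 2$, assume the result for smaller $r$, and put $a_m = \sup_K \|D^r g^m\|$.
By the chain rule, $D^r(g \circ g^m)$ is $(Dg \circ g^m)\,D^r g^m$ plus a fixed number of other terms.
Each of these is a derivative of $g$, taken at a point of $K'$, applied to at least two derivatives of $g^m$ of orders between $1$ and $r-1$.
So $a_{m+1} \leq \lambda a_m + C'\lambda^{2m}$ for some $C'$.
That is, $\lambda^{-(m+1)}a_{m+1} \leq \lambda^{-m}a_m + C'\lambda^{m-1}$, and hence $\lambda^{-m}a_m$ is bounded.
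\end{proof}

For $\ell, \ell' \in \Omega B$, write $\ell \sim \ell'$ if $\ell(t) \sim \ell'(t)$ for every $t$.
Using the addition of $\R^q$, define
\[
(\ell * \ell')(t) = \ell(2t) + \ell'(2t-1).
\]
At most one term is non-zero at each $t$, so this is a smooth map $\Omega B \times \Omega B \to \Omega B$ that respects $\sim$.

For $k \geq 0$, let $\tau_k(t) = 2^{k+1}(t-1) + 2$.
This maps the interval $I_k = (1 - 2^{-k},\, 1 - 2^{-k-1})$ onto $(0,1)$.
The $I_k$ are disjoint, $\tau_0(t) = 2t$, and $\tau_{k+1}(t) = \tau_k(2t-1)$.
The \dfn{infinite repetition} of $\ell \in \Omega B$ is
\[
Z(\ell)(t) = \sum_{k=0}^{\infty} g^{k^2}\bigl(\ell(\tau_k(t))\bigr).
\]

\begin{lem}\label{le:repeat}
This formula defines a pointed smooth map $Z : \Omega B \to \Omega B$.
It respects $\sim$, and $Z(\ell) \sim \ell * Z(\ell)$ for every $\ell$.
\end{lem}

\begin{proof}
The $k$th term vanishes outside $I_k$.
So $Z(\ell)$ takes values in $B$ and vanishes outside $(0,1)$.

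Let $u \mapsto \ell_u$ be a plot of $\Omega B$ with domain $U$, and let $U' \subseteq U$ be compact.
The map $(u,t) \mapsto \ell_u(t)$ vanishes for $t \notin (0,1)$.
So on $U' \times \R$ it has compact image in $B$, and each of its derivatives is bounded.
By Lemma~\ref{le:estimate} and the chain rule, the derivatives of order at most $r$ of the $k$th term, as a function of $(u,t)$, are bounded on $U' \times \R$ by
\[
C_r \, 2^{(k+1)r}\lambda^{k^2},
\]
with $C_r$ independent of $k$.
This is summable in $k$ for every $r$.
Hence $(u,t) \mapsto Z(\ell_u)(t)$ is smooth, and so $Z$ is smooth.

Since $g(x) \sim x$, both $Z(\ell)(t)$ and $(\ell * Z(\ell))(t)$ are equivalent to $\ell(\tau_k(t))$ when $t \in I_k$.
Both are $0$ when $t$ lies in no $I_k$.
This proves the remaining claims.
\end{proof}

\begin{thm}\label{th:criterion}
Let $(B,\sim,g)$ be a contracted chart.
If $N_p$ is smoothly path-connected for every $p$, then $X = B/{\sim}$ is weakly contractible.
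\end{thm}

\begin{proof}
Let $L$ be the quotient of $S^D(\Omega B)$ that identifies two simplices $\sigma, \sigma' : \A^n \to \Omega B$ when $\sigma(u) \sim \sigma'(u)$ for all $u \in \A^n$.
We show that $L$ is weakly contractible, and then that it is the loop space of $S^D(X)$.

The simplicial set $L$ is connected, because $\Omega B$ is convex.
Since $*$ and $Z$ respect $\sim$, they induce pointed simplicial maps $* : L \times L \to L$ and $Z : L \to L$.
By Lemma~\ref{le:repeat}, on $L$ we have the equality
\[
Z = \id * Z.
\]
For a cut-off function $\phi$, the formulas $\ell\bigl((1+\phi(s))t\bigr)$ and $\ell\bigl(1 + (1+\phi(s))(t-1)\bigr)$ give pointed smooth homotopies from the identity of $\Omega B$ to the maps $\ell \mapsto \ell * 0$ and $\ell \mapsto 0 * \ell$.
These homotopies respect $\sim$, so they descend to simplicial homotopies on $L$.
Thus $|L|$ is an $H$-space, and $*$ induces the group operation on $\pi_n|L|$ for $n \geq 1$.
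For $\alpha \in \pi_n|L|$ we obtain $Z_*\alpha = \alpha \cdot Z_*\alpha$, so $\alpha$ is trivial.
Hence $L$ is weakly contractible.

An $n$-simplex of $S^D(\Omega N_p)$ is a $(p+1)$-tuple of $n$-simplices of $S^D(\Omega B)$ with the same image in $L$.
So $S^D(\Omega N_\bullet)$ is the \v{C}ech nerve of $S^D(\Omega B) \to L$, and its diagonal is weakly contractible.

In the same way, $S^D(N_\bullet)$ is the \v{C}ech nerve of $S^D(B) \to S^D(X')$, where $X'$ is the presheaf of those plots of $X$ that lift globally to $B$.
By the definition of the quotient diffeology, the sheaf associated to $X'$ is $X$.
Theorem~\ref{th:known}(\ref{it:sheaf}) now gives $\diag S^D(N_\bullet) \simeq S^D(X') \simeq S^D(X)$.

Each $S^D(N_p)$ is connected by hypothesis, and each $S^D(PN_p)$ is weakly contractible.
So Lemma~\ref{le:loops} and Theorem~\ref{th:BF} show that
\[
\diag S^D(\Omega N_\bullet) \longrightarrow \diag S^D(PN_\bullet) \longrightarrow \diag S^D(N_\bullet)
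\]
is a homotopy fiber sequence.
Its first two terms are weakly contractible and its third term is connected.
Therefore the third term is weakly contractible, and so is $X$.
\end{proof}

\section{The homotopy type of leaf spaces}\label{se:leaf}

In this section, we apply Theorem~\ref{th:criterion} to foliations and group actions.
We then study isometric holonomy, for which the conclusion of that theorem fails.

\subsection{Contracting holonomy}\label{ss:contracting}

Here we verify the connectivity hypothesis and prove the main theorem.
We also show that the resulting spaces are not fibrant.

By a \dfn{contracted chart for} a pseudogroup $\cH$ on $T$, we mean a contracted chart $(B,\sim,g)$ in which $B$ is a coordinate domain in $T$, the relation $\sim$ is the orbit relation, and $g \in \cH$.
The next proof replaces germs by self-embeddings of a disk, an idea used by Segal~\cite{Se} for Haefliger's classifying spaces.

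\begin{lem}\label{le:connect}
Let $(B,\sim,g)$ be a contracted chart for $\cH$, and let $x = (x_0,\ldots,x_p) \in N_p$.
If $x_0$ is in the closure of the orbit of $0$, then $x$ is in the smooth path component of the basepoint.
\end{lem}

\begin{proof}
Choose $h_i \in \cH$ with $h_i(x_0) = x_i$, and an open ball $U \subseteq B$ about $x_0$ on which every $h_i$ is defined and takes values in $B$.
The ball contains a point $w$ of the orbit of $0$.
The segment from $x_0$ to $w$ gives a smooth path in $N_p$ from $x$ to the point $y$ with coordinates $y_i = h_i(w)$.
Each $y_i$ is in the orbit of $0$, so there are $k_i \in \cH$ with $k_i(0) = y_i$.

Choose a compact convex set $K \subseteq B$ that contains $0$ and all of the $y_i$ in its interior.
The sets $g^m(K)$ shrink to $0$.
So for large $m$, each $s_i = k_i \circ g^m$ is defined on a neighbourhood of $K$ and maps $K$ into itself.
We have $s_i(0) = y_i$, and by Brouwer's theorem $s_i$ has a fixed point $z_i \in K$.
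For $0 \leq i \leq p+1$, define a smooth map
\[
F_i : K \to N_p, \qquad F_i(z) = \bigl(s_0(z),\ldots,s_{i-1}(z),z,\ldots,z\bigr).
\]
The image of each $F_i$ lies in one smooth path component, since $K$ is convex.
Moreover, $F_i(z_i) = F_{i+1}(z_i)$ for $0 \leq i \leq p$.
Finally, $F_0(0)$ is the basepoint and $F_{p+1}(0) = y$.
\end{proof}

\begin{thm}\label{th:main}
Let $\cH$ be a minimal pseudogroup on a manifold $T$.
If $\cH$ contains a contraction, then $T/\cH$ is weakly contractible.
In particular, the leaf space of a minimal foliation that has a contraction is weakly contractible.
\end{thm}

\begin{proof}
Let $g$ be a contraction with fixed point $a$.
Since $Dg(a)$ has spectral radius less than one, there are coordinates centered at $a$ in which its Euclidean operator norm is less than one.
A small ball $B$ about the origin then gives a contracted chart for $\cH$.
By minimality, $B$ meets every orbit, so $T/\cH \cong B/{\sim}$.
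The orbit of $0$ is dense, so every $N_p$ is smoothly path-connected by Lemma~\ref{le:connect}.
Now apply Theorem~\ref{th:criterion}.
\end{proof}

Combining this with Theorem~\ref{th:known}(\ref{it:theta}) and~(\ref{it:maps}), we get:

\begin{cor}\label{co:null}
Let $\cF$ be a minimal foliation of $M$ that has a contraction.
Then all smooth homotopy groups of $M/\cF$ are trivial, as are the reduced homology and cohomology groups of $S^D(M/\cF)$.
Every smooth map from a manifold to $M/\cF$, including the projection from $M$, is smoothly homotopic to a constant map.
\end{cor}

No compactness was used.
So these results also apply to any open saturated subset of a foliated manifold on which the foliation is minimal and has a contraction.

The next result does not need minimality.

\begin{prop}\label{pr:nonfibrant}
Let $\cH$ be a pseudogroup with countable orbits on a manifold $T$ of dimension $q \geq 1$.
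If $\cH$ contains a contraction, then $X = T/\cH$ is not fibrant.
\end{prop}

\begin{proof}
Take a ball $B$ as in the proof of Theorem~\ref{th:main}, and identify it with $\R^q$ by a diffeomorphism fixing $0$.
Then $g$ is defined on all of $\R^q$, its iterates converge to $0$, and $0$ has arbitrarily small neighbourhoods that $g$ maps into themselves.
Let $\pi : T \to X$ be the projection.
The formulas
\[
f(x_1,x_2,0) = \pi(x_1 + x_2), \qquad f(0,x_2,x_3) = \pi(x_2 + x_3), \qquad f(x_1,0,x_3) = \pi(g(x_1) + x_3)
\]
define smooth maps on three linear subspaces of $(\R^q)^3$, and they agree on the intersections.
Identify $(\R^q)^3$ with $\A^{3q}$ by omitting the zeroth coordinate.
The three subspaces correspond to three faces of $\Delta^{3q}$ that contain the vertex $0$.
Their union $A$ is a cone, so $A \to \Delta^{3q}$ is a trivial cofibration, and $f$ defines a map $A \to S^D(X)$.

Suppose that $X$ is fibrant.
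Then $f$ extends smoothly to $(\R^q)^3$, and the extension lifts to a smooth map $F : W \to T$ on a neighbourhood $W$ of the origin.
Since the orbits are countable, $F$ is constant along every path in $W$ along which $f$ is constant.
For $c$ in a small neighbourhood $U$ of $0$ with $g(U) \subseteq U$, this applies to the paths
\[
(tc,\,(1-t)c,\,0), \qquad (0,\,tc,\,(1-t)c), \qquad (tc,\,0,\,g(c) - g(tc)), \qquad 0 \leq t \leq 1.
\]
Put $H(c) = F(c,0,0)$.
The first two paths give $H(c) = F(0,0,c)$, and the third gives $H(c) = F(0,0,g(c))$.
So $H(c) = H(g(c))$.
Iterating and using continuity, we find that $H$ is constant on $U$.
But $\pi(H(c)) = \pi(c)$, so $U$ lies in a single orbit, which contradicts countability.
\end{proof}

\subsection{Codimension one}\label{ss:codim1}

In this subsection, we show that for minimal, transversely oriented foliations of codimension one, any holonomy produces a contraction.
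This leads to a complete classification when the manifold is closed.

We first recall the case of a free action.
This is known (see~\cite[Chapter~8]{I1}, \cite[Proposition~4.28]{CW} and~\cite[Example~4.3]{Sh}), and we include the short proof.

\begin{prop}\label{pr:free}
If a countable group $\Gamma$ acts freely on a manifold $T$, then $S^D(T/\Gamma) = S^D(T)/\Gamma$.
Hence $T/\Gamma$ is fibrant, and $\real{T/\Gamma}$ is homotopy equivalent to $E\Gamma \times_\Gamma T$.
\end{prop}

\begin{proof}
Suppose that two smooth maps $\sigma, \sigma' : U \to T$, with $U$ convex, induce the same map to $T/\Gamma$.
The sets $\{u \mid \sigma'(u) = \gamma\sigma(u)\}$, for $\gamma \in \Gamma$, form a countable partition of $U$ into closed sets.
By Sierpi\'nski's theorem, a compact interval has no non-trivial partition of this kind.
So $\sigma' = \gamma\sigma$ for a single $\gamma$.
It follows that the germs of lifts of a smooth map $\A^n \to T/\Gamma$ form a principal $\Gamma$-covering of $\A^n$, which must be trivial.
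Thus $S^D(T/\Gamma)$ is the quotient of $S^D(T)$ by a free action.
As $S^D(T)$ is a Kan complex~\cite[Corollary~4.36]{CW}, the other claims follow.
\end{proof}

The following lemma is a form of the classical distortion argument of Denjoy and Sacksteder~\cite{Sa}.

\begin{lem}\label{le:hyperbolic}
Let $\cH$ be a minimal pseudogroup on a one-dimensional manifold.
Suppose that some $h \in \cH$ has a fixed point at which its germ preserves orientation and is not the identity.
Then $\cH$ contains a contraction.
\end{lem}

\begin{proof}
Choose a point $b$ close to the fixed point with $h(b) \neq b$.
Reversing the coordinate and inverting $h$ if necessary, we may assume that $b$ lies to the right of the fixed point and that $h(b) < b$.
Let $a$ be the largest fixed point of $h$ below $b$.
Then $h(x) < x$ on $(a,b]$, and $h^n$ converges uniformly to $a$ on $[a,b]$.

By minimality there is $k \in \cH$ with $k(a) \in (a,b)$.
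Choose a compact interval $J \subseteq (a,b)$ that contains $k(a)$ in its interior and is disjoint from $h(J)$.
Then the intervals $h^n(J)$ are pairwise disjoint.
If $C$ is a Lipschitz constant for $\log h'$ on $[a,b]$, then for $x,y \in J$ we have
\[
\bigl|\log (h^n)'(x) - \log (h^n)'(y)\bigr| \leq C\sum_{i<n}|h^i(J)| \leq C(b-a).
\]
Hence $\sup_J (h^n)' \leq e^{C(b-a)}|h^n(J)|/|J|$, which tends to $0$.
So for large $n$, the map $k \circ h^n$ is defined near $J$, maps $J$ into its interior, and has derivative of absolute value less than one on $J$.
It is a contraction.
\end{proof}

\begin{thm}\label{th:codim1}
Let $\cF$ be a minimal, transversely oriented, codimension one foliation of a closed manifold $M$.
\begin{enumerate}
\item If every leaf has trivial holonomy, then $M/\cF$ is diffeomorphic to the quotient of $\R$ by a free action of $\Z^r$, for some $r \geq 2$.
It is fibrant, and $\real{M/\cF}$ is homotopy equivalent to the torus $T^r$.
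\item If some leaf has non-trivial holonomy, then $M/\cF$ is weakly contractible and is not fibrant.
\end{enumerate}
\end{thm}

\begin{proof}
The second part follows from Lemma~\ref{le:hyperbolic}, Theorem~\ref{th:main} and Proposition~\ref{pr:nonfibrant}.

For the first part, we use Novikov's theorem~\cite[Theorem~5.1]{No}: in the absence of holonomy, the universal cover of $M$ is diffeomorphic to a product $\tilde{L} \times \R$ in such a way that the lifted leaves are the sets $\tilde{L} \times \{t\}$.
So $\pi_1(M)$ acts on $\R$ through a finitely generated group $\Gamma$ of orientation-preserving diffeomorphisms, and $M/\cF \cong \R/\Gamma$.
The germ of an element of $\Gamma$ at a fixed point is the holonomy of a loop in a leaf, and is therefore trivial.
So fixed sets are open and closed, and $\Gamma$ acts freely.
By H\"older's theorem~\cite[Chapter~2]{Na}, $\Gamma$ is abelian.
It is torsion-free, so $\Gamma \cong \Z^r$, and $r \geq 2$ because the orbits are dense.
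Now apply Proposition~\ref{pr:free}.
\end{proof}

The proof of the second part does not use compactness.
It uses the transverse orientation only to find a non-trivial holonomy germ that preserves orientation, and such a germ exists whenever some holonomy group has more than two elements.

For actions on the circle, minimality can be weakened.

\begin{thm}\label{th:circle}
Let $\Gamma$ be a finitely generated group of orientation-preserving diffeomorphisms of $S^1$ with no finite orbit.
If $\Gamma$ acts freely, then $\real{S^1/\Gamma}$ is homotopy equivalent to a torus.
Otherwise, $S^1/\Gamma$ is weakly contractible.
\end{thm}

\begin{proof}
If $\Gamma$ acts freely, then so does the finitely generated group of all lifts of its elements to $\R$, and we conclude as in the previous proof.
If the action is minimal and not free, apply Lemma~\ref{le:hyperbolic} at a boundary point of the fixed set of a non-trivial element, and then Theorem~\ref{th:main}.

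In the remaining case, there is an invariant Cantor set $C$ that is contained in the closure of every orbit~\cite[Chapter~2]{Na}.
By Sacksteder's theorem~\cite{Sa}, some $h \in \Gamma$ has a fixed point $a \in C$ with $h'(a) < 1$.
Let $J$ be a compact interval with $a$ in its interior on which $h' < 1$.
Call a point of $C$ \emph{two-sided} if $C$ accumulates on it from both sides.
The set of such points is $\Gamma$-invariant and omits only countably many points of $C$.
Choose a non-empty open interval $B \subseteq J$ with two-sided endpoints.
It meets $C$, and hence it meets every orbit.
Choose $k \in \Gamma$ with $k(a) \in B$.
For large $m$, the map $g = kh^m$ sends the closure of $B$ into $B$, with derivative at most $1/2$.
Its fixed point lies in $C$, since it is a limit of iterates of a point of $B \cap C$.
Taking this point as the origin, we get a contracted chart in which the orbit of $0$ has closure $C$.

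A point of $N_p$ has the form $(x,\gamma_1x,\ldots,\gamma_px)$.
We can move $x$ freely in its component of $B \cap \bigcap_i \gamma_i^{-1}(B)$.
This component is an interval with two-sided endpoints, so it meets $C$.
By Lemma~\ref{le:connect}, $N_p$ is smoothly path-connected, and Theorem~\ref{th:criterion} applies.
\end{proof}

\subsection{Conformal foliations and boundary actions}\label{ss:examples}

We now give some consequences in arbitrary codimension, and compare the leaf space with other models for the quotient.

\begin{cor}\label{co:examples}
The following diffeological spaces are weakly contractible.
\begin{enumerate}
\item The leaf space of a minimal, transversely conformal foliation of a closed manifold that has no invariant transverse measure.
\item The double coset space $\Gamma\backslash G/P$, where $G$ is a connected linear semisimple Lie group without compact factors, $\Gamma$ is a lattice and $P$ is a proper parabolic subgroup.
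\item The quotient $S^n/\Gamma$, where $n \geq 2$ and $\Gamma$ is a group of M\"obius transformations that contains a loxodromic element and has no finite orbit.
This includes every non-elementary Kleinian group.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Deroin and Kleptsyn~\cite[Corollary~1.3]{DK} proved that, under these hypotheses, some loop in a leaf has hyperbolic holonomy.
The derivative of this holonomy is a similarity of ratio different from one, so the holonomy or its inverse is a contraction.
Apply Theorem~\ref{th:main}.

(2) The action of $\Gamma$ on $G/P$ is minimal~\cite[Lemma~8.5]{Mo}.
Being Zariski dense, $\Gamma$ contains an $\R$-regular element~\cite{Pr}.
Such an element has a fixed point in $G/P$ at which all eigenvalues of its derivative have modulus less than one.
Apply Theorem~\ref{th:main}.

(3) Let $B = \R^n$ be the complement of the repelling fixed point of a loxodromic element $g$, with the attracting fixed point at the origin.
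Then $g$ is a linear similarity of ratio less than one, so we have a contracted chart, and $B$ meets every orbit.
In a point $(x,\gamma_1x,\ldots,\gamma_px)$ of $N_p$, we can move $x$ freely in the complement of a finite subset of $S^n$.
This complement is connected and meets the infinite orbit of $0$.
Apply Lemma~\ref{le:connect} and Theorem~\ref{th:criterion}.
\end{proof}

\begin{ex}
By~\cite{DI}, the irrational tori of slopes $\alpha$ and $\beta$ are diffeomorphic exactly when $\alpha$ and $\beta$ have the same image in $\R P^1/\mathrm{PGL}_2(\Z)$.
This action is minimal and contains hyperbolic elements, so $\R P^1/\mathrm{PGL}_2(\Z)$ is weakly contractible.

Similarly, the irrational torus $\R/(\Z + \sqrt{2}\,\Z)$ has the homotopy type of $T^2$, but it becomes weakly contractible if we also divide by multiplication by the unit $1 + \sqrt{2}$.
\end{ex}

\begin{ex}\label{ex:anosov}
Let $M$ be the unit tangent bundle of a closed oriented hyperbolic surface with fundamental group $\Gamma$, and let $\cF$ be the weak stable foliation of the geodesic flow.
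Then $M/\cF \cong S^1/\Gamma$ is weakly contractible.
In contrast, the classifying space of the holonomy groupoid is $E\Gamma \times_\Gamma S^1 \simeq M$, and it carries a non-zero Godbillon--Vey class~\cite{GV}.

The loss of isotropy does not explain this.
The quotient of $S^1$ by $\Gamma$ in the category of sheaves of sets also has no isotropy, and by Theorem~\ref{th:known}(\ref{it:sheaf}) it has the homotopy type of $S^D(S^1)/\Gamma$.
The group $\Gamma$ acts freely on the simplices outside the discrete subcomplex $V$ of constant simplices, and the stabilizers of the points of $V$ are trivial or infinite cyclic.
So the equivariant homology of $V$ vanishes in degrees at least two, and
\[
H_3\bigl(S^D(S^1)/\Gamma\bigr) \cong H_3^\Gamma\bigl(S^D(S^1),V\bigr) \cong H_3^\Gamma(S^1) \cong H_3(M) \cong \Z.
\]
Thus the fundamental class survives in the quotient sheaf.
It dies when plots that agree at every point are identified.
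\end{ex}

\subsection{Isometric holonomy}\label{ss:isometric}

An isometry cannot shrink a loop, so infinite repetition is not available for Riemannian foliations.
It is still possible to change the holonomy map infinitely often along a path.
In this subsection, we show that in codimension two this kills the fundamental group and produces a continuum of spheres.

Let $S$ be the round sphere, the Euclidean plane or the hyperbolic plane, and let $G$ be its group of orientation-preserving isometries.
Let $\omega$ be the area form, scaled to have total integral $1$ if $S$ is the sphere.
Let $\Gamma \subseteq G$ be a countable subgroup, and put $X = S/\Gamma$.

The form $\omega$ descends to $X$, as in~\cite{HMS}.
Indeed, suppose that smooth maps $\sigma,\sigma' : U \to S$ induce the same map to $X$.
The closed sets $\{u \mid \sigma'(u) = \gamma\sigma(u)\}$ cover $U$, so by Baire's theorem their interiors have dense union, and hence $\sigma^*\omega = \sigma'^*\omega$.
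So every smooth map $f$ from a manifold to $X$ determines a closed form $f^*\omega$ whose square is zero.
By Stokes' theorem, integration of $f^*\omega$ defines a homomorphism $\area : \pi_2^D(X) \to \R$.

\begin{thm}\label{th:isometric}
Suppose that $\Gamma$ acts minimally but not freely on $S$.
Then $\pi_1^D(X)$ is trivial, the homomorphism $\area : \pi_2^D(X) \to \R$ is surjective, and $\pi_3^D(X)$ also surjects onto $\R$.
\end{thm}

The proof is a controllability argument in the style of the Chow--Rashevskii theorem.
To keep track of areas, we use Kostant's prequantization~\cite{Ko}.
Let $E \to S$ be a principal $\R/\Z$-bundle with a connection of curvature $\omega$.
The connection-preserving automorphisms of $E$ that cover elements of $G$ form a Lie group $\hat{G}$, which is a central extension of $G$ by $\R/\Z$.
Its Lie algebra is the space of functions on $S$ whose Hamiltonian vector fields are Killing fields, with the Poisson bracket.
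Up to sign conventions, a function $u$ acts on $E$ as the horizontal lift of its Hamiltonian vector field plus $u$ times the generator of the circle action.

By hypothesis, $\Gamma$ contains a non-trivial rotation about some point $o$, which we take as the basepoint.
For $c \in S$, let $\rho_c \in \hat{G}$ be the element that covers the rotation about $c$ through the same angle and that fixes the fiber $E_c$ pointwise.
We have $h\rho_ch^{-1} = \rho_{h(c)}$ for $h \in \hat{G}$, so $c \mapsto \rho_c$ is real analytic.
If $c$ lies in the dense orbit $\Gamma o$, then $\rho_c$ covers an element of $\Gamma$.
For $m \geq 1$, define a map on $2m$-tuples of points of $S$ by
\[
\Phi_m(c_1,\ldots,c_{2m}) = \rho_{c_1}\rho_{c_2}^{-1}\cdots\rho_{c_{2m-1}}\rho_{c_{2m}}^{-1}.
\]
The union $\Lambda$ of the images of the $\Phi_m$ is a path-connected normal subgroup of $\hat{G}$.
By Yamabe's theorem~\cite{Ya}, it is a connected immersed Lie subgroup.
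We give it its Lie group topology, and the $\Phi_m$ are then real analytic maps to $\Lambda$.

\begin{lem}\label{le:control}
The group $\Lambda$ acts transitively on $E$.
Moreover, there is an $m$ such that $\Phi_m(U^{2m})$ is a neighbourhood of the identity in $\Lambda$ for every neighbourhood $U$ of $o$.
\end{lem}

\begin{proof}
Rotations about distinct nearby points are distinct, so the Lie algebra of $\Lambda$ maps onto a non-zero ideal of the Lie algebra of $G$.
The latter is $\mathfrak{so}(3)$, $\mathfrak{sl}_2(\R)$ or $\R^2 \rtimes \mathfrak{so}(2)$.
In each case, a non-zero ideal contains the infinitesimal transvections at every point $c$, that is, the Killing fields whose covariant derivative vanishes at $c$.
Take two of these that span $T_cS$, with Hamiltonians $u$ and $v$ in the Lie algebra of $\Lambda$.
The bracket of the two fields vanishes at $c$, while $\{u,v\}(c) \neq 0$.
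So $u$, $v$ and $\{u,v\}$ span the tangent space of $E$ at each point over $c$.
All orbits of $\Lambda$ are therefore open, and $E$ is connected, so the action is transitive.

Since $\Lambda$ is the union of the images of countably many maps $\Phi_n$, Sard's theorem shows that some $\Phi_n$ is a submersion at some point.
By analyticity, it is a submersion on a dense set.
So for every $U$, the set $\Phi_n(U^{2n})$ contains a non-empty open subset $W$ of $\Lambda$.
Reversing the order of the arguments inverts the value of $\Phi_n$.
Hence $\Phi_{2n}(U^{4n})$ contains $WW^{-1}$, and we can take $m = 2n$.
\end{proof}

\begin{lem}\label{le:paths}
Let $h \in \Lambda$, and suppose that $h(o) \in \Gamma o$.
Then there are smooth paths $\alpha,\beta : \R \to S$, constant for $t \leq 0$ and for $t \geq 1$, with the following properties.
\begin{enumerate}
\item The paths $\alpha$ and $\beta$ induce the same path in $X$.
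\item We have $\alpha(0) = \alpha(1) = \beta(0) = o$ and $\beta(1) = h(o)$.
\item If $\hat\alpha$ and $\hat\beta$ are horizontal lifts with $\hat\alpha(0) = \hat\beta(0)$, then $\hat\beta(1) = h(\hat\alpha(1))$.
\end{enumerate}
\end{lem}

\begin{proof}
We first write $h$ as an infinite product.
Fix $m$ as in Lemma~\ref{le:control}.
For $k \geq 1$, let $U_k$ be the open disk of radius $2^{-k}$ about $o$, and let $W_k \subseteq \Phi_m(U_k^{2m})$ be an open neighbourhood of the identity in $\Lambda$.
Write $h$ as a value of some $\Phi_n$.
Perturbing the arguments into $\Gamma o$, we get a value $w_0$ with $w_0^{-1}h \in W_1$.
Suppose that $(w_0\cdots w_{k-1})^{-1}h \in W_k$.
Write this element as a value of $\Phi_m$ on $U_k^{2m}$, and perturb the arguments into $U_k \cap \Gamma o$.
This gives a value $w_k$ with $(w_0\cdots w_k)^{-1}h \in W_{k+1}$.

Let $c_1,c_2,\ldots$ be the arguments used for $w_0,w_1,\ldots$, in order, and put $c_0 = o$.
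Each stage after the first uses $2m$ points, so the distance from $c_i$ to $o$ is $O(\kappa^i)$ for some $\kappa < 1$.
Put $h_0 = 1$ and $h_i = h_{i-1}\rho_{c_i}^{\pm 1}$, with the plus sign for odd $i$ and the minus sign for even $i$.
Each $h_i$ covers an element of $\Gamma$.
The sets $\Phi_m(U_k^{2m})$ shrink to the identity, and so do the partial products of even length within a stage.
Hence $h_{2i} \to h$ and $h_{2i+1} \to h\rho_o$.
In particular, the $h_i$ lie in a compact subset of $\hat{G}$.

Let $t_i = 1 - 1/(i+1)$.
On $[t_i,t_{i+1}]$, let $\alpha$ be a smooth path from $c_i$ to $c_{i+1}$ that is constant near both ends.
For large $i$ we take the straight segment in a fixed chart about $o$, parametrized by a rescaling of a fixed cut-off function.
On the same interval, let $\beta = h_i \circ \alpha$.
The pieces of $\beta$ fit together, because $h_i(c_i) = h_{i-1}(c_i)$.
Set $\alpha = \beta = o$ for $t \leq 0$, and set $\alpha = o$ and $\beta = h(o)$ for $t \geq 1$.

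Both paths are continuous at $t = 1$.
For $r \geq 1$, their $r$th derivatives on $[t_i,t_{i+1}]$, in charts about $o$ and $h(o)$, are $O(i^{2r}\kappa^i)$.
These bounds tend to zero, so both paths are smooth.
Properties (1) and (2) hold by construction.
Since $\rho_{c_i}$ fixes $E_{c_i}$ pointwise, the horizontal paths $h_i \circ \hat\alpha$ also fit together, and so they form $\hat\beta$ on $[0,1)$.
Therefore $\hat\beta(1) = \lim h_{2i}(\hat\alpha(t_{2i})) = h(\hat\alpha(1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:isometric}]
Consider a smooth based loop in $X$.
Divide $[0,1]$ into finitely many intervals over which it lifts to $S$.
Translate the lifts by elements of $\Gamma$ so that the first starts at $o$ and consecutive endpoints match.
After a reparametrization that is stationary near the division points, the loop lifts to a smooth path from $o$ to $\gamma o$ for some $\gamma \in \Gamma$.
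By Lemma~\ref{le:control} there is $h \in \Lambda$ with $h(o) = \gamma o$.
Take $\alpha$ and $\beta$ as in Lemma~\ref{le:paths}.
Since $S$ is simply connected, the lifted path is smoothly homotopic to $\beta$ relative to its endpoints, and the loop $\alpha$ is smoothly null-homotopic.
As $\alpha$ and $\beta$ induce the same loop in $X$, the original loop is null-homotopic.

Next let $z \in \R/\Z$.
By Lemma~\ref{le:control} there is $h \in \Lambda$ that fixes $o$ and acts on $E_o$ as translation by $z$.
Now the paths $\alpha$ and $\beta$ of Lemma~\ref{le:paths} are both loops, and their holonomies in $E$ differ by $z$.
Extend them to smooth maps $f_\alpha, f_\beta : D^2 \to S$ that are independent of the radial coordinate near the boundary.
The induced maps to $X$ agree near the boundary, so they glue to a smooth pointed map $S^2 \to X$.
Its area is
\[
\int_{D^2} f_\beta^*\omega - \int_{D^2} f_\alpha^*\omega \equiv \pm z \pmod{\Z},
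\]
where the sign depends only on conventions.
So the image $A$ of $\area$ satisfies $A + \Z = \R$.
The group $\R/A$ is then both cyclic and divisible, and hence $A = \R$.

Finally, represent a class in $\pi_3^D(X)$ by a smooth map $f : \R^3 \to X$ that is constant outside a compact set.
Choose a compactly supported form $\eta$ with $d\eta = f^*\omega$, and form Whitehead's integral $\int \eta \wedge f^*\omega$.
It is independent of $\eta$ by Stokes' theorem.
It is a smooth homotopy invariant, because the pullback of $\omega$ along a homotopy is closed and has square zero.
It is additive, because for a sum the primitives can be chosen with disjoint supports.
On the composite of the Hopf map with a sphere of area $a$, its value is $a^2$, up to a fixed sign.
So this homomorphism is onto $\R$.
\end{proof}

\begin{cor}\label{co:riem}
Let $\cF$ be a minimal, transversely oriented Riemannian foliation of codimension two on a closed manifold $M$, and suppose that some leaf has non-trivial holonomy.
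Then $\pi_1^D(M/\cF)$ is trivial, every real number is the transverse area of a smooth map $S^2 \to M/\cF$, and $\pi_3^D(M/\cF)$ surjects onto $\R$.
\end{cor}

\begin{proof}
The transverse Gaussian curvature is constant along the leaves, so it is constant by minimality.
After scaling the metric, we therefore have a developing map $\tilde{M} \to S$ for one of the three surfaces $S$.
It is equivariant for a homomorphism $\pi_1(M) \to G$, with image $\Gamma$, say.
The developing map is a Riemannian submersion for the lift of a bundle-like metric on $M$.
That lift is complete, so the map is a fiber bundle~\cite{Hr}.
Its fibers are connected because $S$ is simply connected, so they are the lifted leaves.
Thus $M/\cF \cong S/\Gamma$, the action of $\Gamma$ is minimal, and its stabilizers are the holonomy groups of the leaves.
Apply Theorem~\ref{th:isometric}.
\end{proof}

For instance, this applies to the suspension of any homomorphism from a closed surface group to $\mathrm{SO}(3)$ with dense image, acting on $S^2$.

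\begin{ex}
Let $Y = \R/(\Z + \sqrt{2}\,\Z)$.
By Proposition~\ref{pr:free}, $Y \times Y$ has the homotopy type of $T^4$, so the form $dx \wedge dy$ has a countable group of periods.
The quotient $X = (Y \times Y)/\{\pm 1\}$ is a symplectic quasifold in the sense of Prato~\cite{Pt}.
By Theorem~\ref{th:isometric}, it is simply connected and every real number is a period of its symplectic form.
Diffeological prequantization~\cite{I2} has as its structure group the quotient of $\R$ by the periods, and requires the periods to form a proper subgroup.
So this requirement can fail for the quotient of the plane by a finitely generated group of isometries.
\end{ex}

\begin{rem}\label{re:open}
We have not shown that the two surjections in Theorem~\ref{th:isometric} are injective.
We conjecture that they are, and more generally that $\pi_n^D(X) \cong \pi_n(S^2) \otimes \R$ for all $n \geq 2$.
The analogous question in codimension one concerns the quotient of an irrational torus by $\{\pm 1\}$.
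This is not transversely oriented and has no contraction, so it is not covered by our results.
We expect it to be weakly contractible.
\end{rem}

\end{document}
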